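# Joint densities of spatially homogeneous SPDEs under the optimal condition on the noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu, Huang, Nualart and Sun proved that the solution of $Lu=b(u)+\sigma(u)\dot W$ has a smooth joint density at $(t,x_1),\dots,(t,x_n)$ under four hypotheses (H1)–(H4). We keep only (H1), the hypothesis under which the solution exists. We replace the other three by a condition that is already necessary for the linear equation. We allow different times, prove that the density is positive everywhere, and treat coefficients of parabolic Anderson type. For bounded coefficients we prove two-sided Gaussian bounds, including the lower bound for the wave equation left open by Quer-Sardanyons.

## 1. Introduction

### 1.1 Setting

We study $Lu=b(u)+\sigma(u)\dot W$ on $[0,T]\times\mathbb R^d$ under the following standing assumptions.

* The Gaussian noise $\dot W$ is white in time. Its spatial covariance $f\neq0$ is a nonnegative, nonnegative definite tempered measure. The spectral measure $\mu$ is defined by $\int\varphi\,df=\int\hat\varphi\,d\mu$.
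* Either $L=\partial_t-L_0$ (the case $\nu=1$) or $L=\partial_t^2+L_1\partial_t-L_0$ (the case $\nu=2$). Here $L_0$ and $L_1$ are differential operators in $x$ with constant real coefficients, of orders at most $2$ and $1$.
* **(H1)** The fundamental solution $\Gamma(t)$ is a nonnegative measure with rapid decrease, its mass is locally bounded in $t$, and
$$g(t):=\int_0^t\!\int|\hat\Gamma(r,\xi)|^2\mu(d\xi)\,dr<\infty\quad\text{for all }t>0.$$
* The functions $\sigma,b$ are smooth, with bounded derivatives of every order $\ge1$. The contribution $J(t,x)$ of the initial data is deterministic, bounded and continuous.

For the heat equation, and for the wave equation with $d\le3$, (H1) is Dalang's condition $\int(1+|\xi|^2)^{-1}\mu(d\xi)<\infty$.

Put $P_tv=\Gamma(t)*v$ and $\Gamma_{t,x}(s,dy)=1_{\{s<t\}}\Gamma(t-s,x-dy)$. The mild solution satisfies $u=J+\mathcal I[\sigma(u)]+\mathcal G[b(u)]$, where
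$$\mathcal I[Z](t,x)=\int_0^t\!\!\int Z\,\Gamma_{t,x}\,dW,\qquad \mathcal G[Z](t,x)=\int_0^tP_{t-s}Z(s)(x)\,ds .$$
Fix distinct points $(t_i,x_i)\in(0,T]\times\mathbb R^d$ and let $F=(u(t_i,x_i))_{i\le n}$.

### 1.2 Previous results

For general $L$, the best result I know is [HHNS, Theorem 3.1]. It assumes equal times, $J=0$, that $f$ is a function continuous off the origin, and that $|\sigma(F_i)|\ge C_1>0$ a.s. It gives a smooth density under (H1) and three more hypotheses:

* (H2): $u$ is Hölder continuous in every $L^p(\Omega)$.
* (H3): $g(\varepsilon)\ge c\varepsilon^\eta$.
* (H4): three error integrals are $O(\varepsilon^{\eta'})$ with $\eta'>\eta$. One of them, (H4)(ii), is $\int_0^\varepsilon\langle\Gamma(r,\cdot),\Gamma(r,w+\cdot)\rangle_{\mathcal H}\,dr$ for $w\ne0$.

For bounded nonvanishing $\sigma$, [HHNS, Theorem 4.1] gives positivity in the interior of the support, without identifying the support.

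More is known for the heat equation. Space-time white noise was treated by Bally and Pardoux [BP] and by Chen, Hu and Nualart [CHN]. On $\mathbb R^d$, Chen and Huang [CH2] allow degenerate $\sigma$ and measure-valued initial data, with $b=0$. Their multi-point theorem assumes the reinforced Dalang condition
$$\int(1+|\xi|^2)^{\alpha-1}\mu(d\xi)<\infty\quad\text{for some }\alpha>0,\tag{1.1}$$
and that $f$ is bounded near infinity and bounded below near $0$. Their positivity theorem also assumes a power law for $f*\Gamma(t)(0)$, and again concerns the interior of the support.

For systems, see [EN] (one point) and [DKN, DS] (two points, Riesz kernels). Two-sided Gaussian bounds at one point are known for the heat equation [K, ENQ]. Quer-Sardanyons [Q] proved the upper bound for general $L$ and stated the lower bound as an open problem.

### 1.3 New results

Our only further condition on the noise is the following.

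**(N)** For each $t$, the functions $\xi\mapsto e^{\mathrm i\xi\cdot x_j}$ with $t_j=t$ are linearly independent modulo $\mu$-null sets.

Since $\mu$ is symmetric, real and complex independence agree. Condition (N) holds for *all* choices of distinct points whenever $\mu$ is not singular with respect to Lebesgue measure, because the zero set of a nonzero analytic function is Lebesgue-null.

Our condition on $\sigma$ is the following.

**(S)** There is a component $I$ of $\{\sigma\ne0\}$, with $I=\mathbb R$ if $\nu=2$, such that $u(t,x)\in I$ a.s. for all $t>0$ and $x$. Moreover, $E|\sigma(u(t,x))|^{-p}$ is locally bounded on $(0,T]\times\mathbb R^d$ for every $p\ge1$.

**Theorem 1.** *Under (N) and (S), $F$ has a density $p_F$ in the Schwartz class, and $p_F(y)>0$ if and only if $y\in I^n$. If (N) fails, then $F$ has no density when $\sigma\equiv1$ and $b\equiv0$.*

**Corollary 2.** *Assume (N), and let $c,r>0$.*

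*(a) If $|\sigma(z)|\ge c(1+|z|)^{-r}$ for all $z$, then $F$ has a Schwartz density which is positive on all of $\mathbb R^n$.*

*(b) Let $\nu=1$ and $J(t,\cdot)=P_tu_0>0$ for $t>0$, where $u_0\ge0$ is bounded and continuous. Suppose that $\sigma(0)=0\le b(0)$ and $|\sigma(z)|\ge c\min(z,1/z)^r$ for $z>0$. Then $F$ has a Schwartz density which is positive exactly on $(0,\infty)^n$.*

**Theorem 3.** *Suppose that $b$ is bounded and $0<\sigma_0\le|\sigma|\le\sigma_1$.*

*(a) Under (N) there is $C$, depending on the points, such that*
$$C^{-1}e^{-C|y|^2}\le p_F(y)\le Ce^{-|y|^2/C}\qquad(y\in\mathbb R^n).$$

*(b) There is $C$ such that, for all $t\in(0,T]$, $x\in\mathbb R^d$ and $y\in\mathbb R$,*
$$\frac{1}{C\sqrt{g(t)}}\,e^{-C(y-J(t,x))^2/g(t)}\le p_{u(t,x)}(y)\le\frac{C}{\sqrt{g(t)}}\,e^{-(y-J(t,x))^2/(Cg(t))}.$$

Section 8 shows that the hypotheses of [HHNS, Theorem 3.1] imply those of Corollary 2(a). The following covariances satisfy (N) and illustrate what is gained.

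* For $f(x)=e^{-|x|}$ or $e^{-|x|^2}$, (H4)(ii) fails, so the wave equation was not covered.
* The covariance $f=\delta_0+\frac12(\delta_1+\delta_{-1})$ on $\mathbb R$ is listed in [CH2] as outside its multi-point theorems.
* For $d=3$, $f(x)=\int_0^{1/2}e^{-|x|^2/s}(s\log s)^{-2}ds$ satisfies Dalang's condition but not (1.1).

A condition like (N) is also needed in [CH2]. Its stated hypotheses admit $f\equiv1$, and then flat initial data give $u(t,x_1)=u(t,x_2)$. Unlike [CH2], we do not treat measure-valued initial data.

**Method.** The usual proof expands the Malliavin matrix and needs its diagonal to dominate. We instead pair $DF_i$ with fixed smooth spatial profiles that interpolate at the points $x_j$. Such profiles exist exactly under (N). For $\nu=1$ we also need negative moments of a linear equation under (H1) alone, which we prove in Proposition 6. In [CH2] these are obtained under (1.1). For lower bounds we use finite-dimensional shifts of the noise, as in [BP], but we replace the inverse function theorem by a covering argument that needs only an upper bound on the Jacobian.

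## 2. Preliminaries

Let $\mathcal H$ be the completion of $C_c^\infty(\mathbb R^d)$ for $\|\psi\|_{\mathcal H}^2=\int|\hat\psi|^2d\mu$, and let $\mathfrak H=L^2([0,T];\mathcal H)$. Thus $\|\Gamma_{t,x}\|_{\mathfrak H}^2=g(t)$. Put $m(t)=\int_0^t\Gamma(r,\mathbb R^d)\,dr$.

We write $\|\cdot\|_p$ for the $L^p(\Omega)$ norm, with $p\ge2$. A *field* is a predictable random field $Z$ with $\sup_{t,x}\|Z(t,x)\|_p<\infty$ for all $p$. Replacing $(\sigma,W)$ by $(-\sigma,-W)$ if necessary, we assume $\sigma>0$ on $I$.

### 2.1 Basic estimates

A finite measure $\rho$ with $\hat\rho\in L^2(\mu)$ is an element of $\mathcal H$. For $\psi\in C_c^\infty$, the function $f*\psi(x)=\int e^{\mathrm i\xi\cdot x}\hat\psi(\xi)\mu(d\xi)$ is bounded and Lipschitz, and
$$\langle\rho,\psi\rangle_{\mathcal H}=\int f*\psi\,d\rho.\tag{2.1}$$

If $f_\delta\ge0$ is the Gaussian mollification of $f$, then $\langle\rho,\rho'\rangle_{\mathcal H}=\lim_{\delta\to0}\iint f_\delta(x-y)\rho(dx)\rho'(dy)$. Hence nonnegative measures have nonnegative inner products, and $|\rho|\le\rho'$ implies $\|\rho\|_{\mathcal H}\le\|\rho'\|_{\mathcal H}$. The same formula, with the Burkholder and Minkowski inequalities, gives
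$$\|\mathcal I[Z](t,x)\|_p\le C_p\big\|\,\|Z(\cdot)\|_p\,\Gamma_{t,x}\big\|_{\mathfrak H}.\tag{2.2}$$

For bounded fields $a,\beta$, let $\mathcal KZ=\mathcal I[aZ]+\mathcal G[\beta Z]$. By (2.2), $\mathcal K$ has norm at most $1/2$ for the norm $\sup_{t,x}e^{-\lambda t}\|Z(t,x)\|_p$ when $\lambda$ is large. So $V=Y+\mathcal KV$ has the unique solution $V=\sum_j\mathcal K^jY$.

Write $Z_N\rightsquigarrow Z$ if the $Z_N$ are uniformly bounded in $L^2(\Omega)$ and converge to $Z$ in $L^2(\Omega)$ at each point. Both $\mathcal G$ and $\mathcal I$ preserve this convergence. For $\mathcal I$, by (2.2) it suffices to show that $\|w_N\rho\|_{\mathcal H}\to0$ when $0\le\rho\in\mathcal H$ is a finite measure, $0\le w_N\le1$, and $w_N\to0$ pointwise. The sequence $w_N\rho$ is bounded in $\mathcal H$ and tends weakly to $0$ by (2.1). Therefore $\|w_N\rho\|_{\mathcal H}^2\le\langle w_N\rho,\rho\rangle_{\mathcal H}\to0$.

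### 2.2 Quoted results

The solution $u$ is an $L^2$-continuous field [DQ, Theorem 4.3]. By [NQ, Propositions 5.1, 6.1] and [Q, Proposition 3.4, Lemma 4.1], we have $u(t,x)\in\mathbb D^\infty$ and
$$\|D^ju(t,x)\|_{L^p(\Omega;\mathfrak H^{\otimes j})}\le C_{j,p}\,g(t)^{j/2}\qquad(j\ge1).\tag{2.3}$$
Moreover, for $h\in\mathfrak H$ the field $V=\langle Du,h\rangle_{\mathfrak H}$ solves
$$V(t,x)=\langle\sigma(u)\Gamma_{t,x},h\rangle_{\mathfrak H}+\mathcal I[\sigma'(u)V](t,x)+\mathcal G[b'(u)V](t,x).\tag{2.4}$$

Suppose that $X\in(\mathbb D^\infty)^n$ and that the determinant of its Malliavin matrix $\gamma_X$ has all negative moments. Then $X$ has a Schwartz density $p_X(y)=E[1_{\{X_i>y_i\ \forall i\}}H]$, where $\|H\|_2$ is controlled by these moments and by Sobolev norms of $DX$ [N, Propositions 2.1.4, 2.1.5]. Changing the signs of coordinates gives
$$p_X(y)\le C\,P(|X_i|\ge|y_i|\text{ for all }i)^{1/2}.\tag{2.5}$$

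### 2.3 Shifts

For $h\in\mathfrak H$ and a functional $X$ of $W$, let $X^h$ be its Cameron–Martin shift by $h$. The Cameron–Martin theorem and Hölder's inequality give, for $q>1$,
$$EX=E\big[X^he^{-W(h)-\|h\|^2/2}\big],\qquad\|X^h\|_p\le\|X\|_{pq}\exp\frac{\|h\|^2}{2p(q-1)}.\tag{2.6}$$
Thus $u^h$ is an $L^2$-continuous field. It solves
$$u^h(t,x)=\big(J+\mathcal I[\sigma(u^h)]+\mathcal G[b(u^h)]\big)(t,x)+\langle\sigma(u^h)\Gamma_{t,x},h\rangle_{\mathfrak H}.\tag{2.7}$$

For $h_1,\dots,h_n\in\mathfrak H$, write $z\cdot h=\sum_jz_jh_j$. If $X\in\mathbb D^\infty$, then $z\mapsto X^{z\cdot h}$ has a smooth version, with $\partial_jX^{z\cdot h}=\langle DX,h_j\rangle^{z\cdot h}$. This is clear for polynomial functionals, and extends by (2.6) and Sobolev embedding. We always use this version.

Call $h$ *elementary* if it is a finite sum of terms $1_{(s,s']}\otimes\psi$ with $\psi\in C_c^\infty$. Then the spatial convolution $f*h$ is bounded, and by (2.1),
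$$\langle Z\Gamma_{t,x},h\rangle_{\mathfrak H}=\mathcal G[Z\,(f*h)](t,x).\tag{2.8}$$

### 2.4 The kernel

**Lemma 4.**

*(i) As $t\to0$, $\Gamma(t,\mathbb R^d)=t^{\nu-1}(1+O(t))$ and $\int(|y|^2\wedge1)\Gamma(t,dy)=O(t^\nu)$.*

*(ii) On $[0,T]$, $g(t)\ge ct^{2\nu-1}$, and hence $m(t)\le C\sqrt{g(t)}$.*

*(iii) If $\nu=2$, then $g(t)\le Ct$ for $t\le1$.*

*(iv) If $\nu=1$, then $\Gamma(t)$ is $e^{ct}$ times the law of $X_t$, for some $c\in\mathbb R$ and a Brownian motion $X$ with drift and covariance matrix $\Sigma\ge0$.*

*Proof.* The ordinary differential equation for $\hat\Gamma(\cdot,\xi)$ gives $\hat\Gamma(t,\xi)=t^{\nu-1}(1+O(t))$, locally uniformly in $\xi$. The average of $1-\cos(\xi\cdot y)$ over $|\xi|\le1$ is at least $c(|y|^2\wedge1)$, so (i) follows. Integrating over a ball of positive $\mu$-measure gives (ii).

For (iii), the symbol of $L_1$ has constant real part, say $2c$. Hence $|\hat\Gamma(t,\xi)|=e^{-ct}|\sinh(\zeta t)/\zeta|$ for some $\zeta=\zeta_1+\mathrm i\zeta_2$ depending on $\xi$. We have $|\sinh\zeta t|^2=\sinh^2\zeta_1t+\sin^2\zeta_2t$. For $t\le1$,
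$$\sinh^2\zeta_1t\le\int_1^2\sinh^2\zeta_1s\,ds,\qquad\sin^2\zeta_2t\le1\wedge\zeta_2^2\le C\int_0^2\sin^2\zeta_2s\,ds.$$
So $|\hat\Gamma(t,\xi)|^2\le C\int_0^2|\hat\Gamma(s,\xi)|^2ds$, and this also holds when $\zeta=0$. Therefore $\|\Gamma(t)\|_{\mathcal H}^2\le Cg(2)$.

For (iv), $\hat\Gamma(t,\xi)=\exp(t(c-\mathrm iv\cdot\xi-\frac12\xi\cdot\Sigma\xi))$ with real $c,v,\Sigma$. Boundedness in $\xi$ forces $\Sigma\ge0$. ∎

### 2.5 The test directions

**Lemma 5.** *Under (N) there are $\psi_1,\dots,\psi_n\in C_c^\infty$ such that $\phi_j=f*\psi_j$ satisfies $\phi_j(x_i)=\delta_{ij}$ whenever $t_i=t_j$.*

*Proof.* Fix $t$, and suppose that the linear map $\psi\mapsto(f*\psi(x_j))_{t_j=t}$ is not onto. Then some nonzero real vector $(c_j)$ satisfies $\int\hat\psi(\xi)\sum_jc_je^{\mathrm i\xi\cdot x_j}\mu(d\xi)=0$ for all $\psi$. So the tempered measure $\sum_jc_je^{\mathrm i\xi\cdot x_j}\mu(d\xi)$ vanishes, contrary to (N). ∎

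Let $\varepsilon<1$ be less than half of every gap between distinct elements of $\{0,t_1,\dots,t_n\}$. Define
$$\omega_j=m(\varepsilon)^{-1}1_{(t_j-\varepsilon,t_j]},\qquad h_j^\varepsilon=\omega_j\otimes\psi_j.$$
Lemma 4(i) and Cauchy–Schwarz give
$$\mathcal G[\omega_i](t_i,x_i)=1,\qquad\mathcal G\big[\omega_i\,(|\cdot-x_i|\wedge1)\big](t_i,x_i)\le C\sqrt\varepsilon,\qquad\|h_j^\varepsilon\|_{\mathfrak H}^2\le C\varepsilon^{-3}.\tag{2.9}$$

## 3. Negative moments for linear parabolic equations

When $\nu=1$, $g(\varepsilon)$ may tend to zero more slowly than every power of $\varepsilon$. The stochastic integral in (2.4) is then too large to be treated as an error term. We use the next result instead.

**Proposition 6.** *Let $\nu=1$. Let $a,\beta$ be fields bounded by $\Lambda$, let $q$ be a field, and let $v\ge0$ be a bounded Borel function. Let $V$ solve*
$$V=P_tv+\mathcal G[q]+\mathcal I[aV]+\mathcal G[\beta V],$$
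*and put $Y=P_tv+\mathcal G[\|q\|_p]$. There is $C=C(p,\Lambda,T,L,f)$ with the following properties.*

*(i) $\|V(t,x)\|_p\le CY(t,x)$.*

*(ii) If $q\ge0$, then $V(t,x)\ge0$ a.s.*

*(iii) If $q\ge0$ is deterministic and $Y(t,x)>0$, then $V(t,x)>0$ a.s. and $\|1/V(t,x)\|_p\le C/Y(t,x)$.*

Part (i) is a variant of the moment bounds in [CH1]. The iteration of stopping times in (iii) goes back to Mueller; see [MN]. We apply it to a scalar semimartingale, so no spatial regularity of $V$ is needed.

*Proof.* **A bridge estimate.** The function $k(r)=\int e^{-r\xi\cdot\Sigma\xi}\mu(d\xi)$ is nonincreasing, and it is locally integrable by (H1). Put $\kappa(\tau)=2\int_0^\tau k(r/2)\,dr$, so that $\kappa(0+)=0$.

Let $s<t$. For nonnegative Borel functions $v_1,q_1$, put $U(r)=P_{r-s}v_1+\int_s^rP_{r-\theta}q_1(\theta)\,d\theta$. The semigroup property gives $P_{t-r}U(r)\le U(t)$. We claim that, if $0\le w\le1$ and $\int_s^tw\le\tau$, then
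$$\int_s^tw(r)\,\|U(r)\Gamma_{t,x}(r)\|_{\mathcal H}^2\,dr\le\kappa(\tau)\,U(t,x)^2.\tag{3.1}$$

By Minkowski's inequality in $\theta$, it suffices to treat $q_1=0$. Then
$$U(r,y)\Gamma_{t,x}(r,dy)=e^{c(t-s)}E\big[v_1(x-X_{t-s});\ x-X_{t-r}\in dy\big].$$
Given $X_{t-s}$, the vector $X_{t-r}$ is Gaussian with covariance $\ell\Sigma$, where
$$\ell=\frac{(t-r)(r-s)}{t-s}\ge\tfrac12\min(t-r,r-s).$$
So the Fourier transform of this measure has modulus at most $U(t,x)e^{-\ell\xi\cdot\Sigma\xi/2}$. Its squared norm is therefore at most $U(t,x)^2\big(k(\frac{t-r}2)+k(\frac{r-s}2)\big)$. Since $k$ is nonincreasing, (3.1) follows.

**Proof of (i).** Suppose that $\|Z(r,y)\|_p\le e^{\lambda r}Y(r,y)$ everywhere. By (2.2) and (3.1) with $w(r)=e^{-2\lambda(t-r)}$,
$$\|\mathcal KZ(t,x)\|_p\le\Lambda\Big(C_p\,\kappa\big(\tfrac1{2\lambda}\big)^{1/2}+\tfrac1\lambda\Big)e^{\lambda t}Y(t,x).$$
Choose $\lambda$ so that the prefactor is at most $1/2$, and sum the series for $V$.

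**Proof of (ii).** The stochastic Fubini theorem gives, for $s\le t$,
$$P_{t-s}V(s)(x)=P_tv(x)+\int_0^sP_{t-r}(q+\beta V)(r)(x)\,dr+\int_0^s\!\!\int aV\,\Gamma_{t,x}\,dW.\tag{3.2}$$

Take an orthonormal basis $(e_l)\subset C_c^\infty$ of $\mathcal H$, with associated Brownian motions $B^l$. Define $\mathcal K_N$ and $V^N$ by projecting the stochastic integrands onto the first $N$ basis vectors. The estimates of §2.1 hold uniformly in $N$, and $Z_N\rightsquigarrow Z$ implies $\mathcal K_NZ_N\rightsquigarrow\mathcal KZ$. Summing the series gives $V^N\rightsquigarrow V$. So it suffices to show that $V^N\ge0$.

Fix $(t,x)$, and put $M_s=P_{t-s}V^N(s)(x)$ and $n_s=P_{t-s}(V^N(s)^-)(x)$. As in (3.2), $M$ has a continuous version with $M_0\ge0$ and
$$dM_s=P_{t-s}(q+\beta V^N)(s)(x)\,ds+\sum_{l\le N}P_{t-s}\big(aV^N\,(f*e_l)\big)(s)(x)\,dB^l_s.$$
On $\{M_s<0\}$ the positive part of $V^N(s)$ contributes less than the negative part. On that event, therefore, $M_s^-\le n_s$ and $P_{t-s}|V^N(s)|(x)\le2n_s$. Itô's formula for $(M^-)^3$, together with $q\ge0$, gives
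$$E\big(V^N(t,x)^-\big)^3\le C_N\int_0^tEn_s^3\,ds\le C_N'\int_0^t\sup_{r\le s,\,y}E\big(V^N(r,y)^-\big)^3\,ds.$$
Gronwall's lemma yields $V^N\ge0$.

**Proof of (iii).** By (ii) we may take a nonnegative version of $V$. For $r\ge s$, define the $\mathcal F_s$-measurable function
$$Y^s(r)=P_{r-s}V(s)+\int_s^rP_{r-\theta}q(\theta)\,d\theta.$$
By (3.2), $V=Y^s+\mathcal K[1_{(s,T]}V]$ on $[s,T]$. Repeat the proof of (i) with $p=2$, using the conditional Itô isometry and applying (3.1) pathwise to $U=Y^s$. This gives
$$E[V(r,y)^2\mid\mathcal F_s]\le C\,Y^s(r,y)^2.\tag{3.3}$$

Fix $(t,x)$, and now put $M_s=e^{\Lambda s}Y^s(t,x)\ge0$. Then $M_0=Y(t,x)$ and $M_t=e^{\Lambda t}V(t,x)$. By (3.2), $M$ has a continuous version with
$$dM_s=d\mathcal N_s+e^{\Lambda s}\big(\Lambda Y^s(t,x)+P_{t-s}(\beta V)(s)(x)\big)ds,\qquad\mathcal N_s=\int_0^s\!\!\int e^{\Lambda r}aV\,\Gamma_{t,x}\,dW.$$
The drift is nonnegative. By (3.3) and (3.1),
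$$E\big[\langle\mathcal N\rangle_{s'}-\langle\mathcal N\rangle_s\mid\mathcal F_s\big]\le C_0\,\kappa(s'-s)\,M_s^2\qquad(s\le s'\le t).$$

Choose $\tau>0$ with $4C_0\kappa(\tau)\le2^{-p-1}$, and let $[s_0,s_1]\subset[0,t]$ have length at most $\tau$. For every stopping time $\varsigma$ with values in $[s_0,s_1]$,
$$E\big[\langle\mathcal N\rangle_{s_1}-\langle\mathcal N\rangle_\varsigma\mid\mathcal F_\varsigma\big]\le C_0\,\kappa(\tau)\,M_\varsigma^2.$$
To see this, approximate $\varsigma$ from above by stopping times with finitely many values, and use $E\sup_sM_s^2<\infty$.

Since the drift is nonnegative, $M$ can fall to $M_\varsigma/2$ only if $\mathcal N$ falls by at least $M_\varsigma/2$. By Doob's inequality, on $\{M_\varsigma>0\}$,
$$P\Big(\min_{[\varsigma,s_1]}M\le M_\varsigma/2\ \Big|\ \mathcal F_\varsigma\Big)\le2^{-p-1}.$$
Apply this at the successive times at which $M$ halves. On $\{M_{s_0}>0\}$ we get $P(M_{s_1}\le2^{-j}M_{s_0}\mid\mathcal F_{s_0})\le2^{-(p+1)j}$. Hence $M_{s_1}>0$ a.s. on that event, and
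$$E\big[(M_{s_0}/M_{s_1})^p\mid\mathcal F_{s_0}\big]\le\sum_{j\ge0}2^{p(j+1)}2^{-(p+1)j}=2^{p+1}.$$
Splitting $[0,t]$ into $\lceil T/\tau\rceil$ such intervals gives $E(M_0/M_t)^p\le2^{(p+1)\lceil T/\tau\rceil}$. ∎

**Corollary 2 follows from Theorem 1.** In case (a), (S) follows from the moment bounds on $u$. In case (b), $u$ solves the equation of Proposition 6 with $v=u_0$, $q=b(0)$, $a=\sigma(u)/u$ and $\beta=(b(u)-b(0))/u$, the quotients being extended continuously. So $u(t,x)>0$ a.s. and $\|1/u(t,x)\|_p\le C/J(t,x)$. This gives (S) with $I=(0,\infty)$.

## 4. Smoothness

Assume (N) and (S). Constants in this section do not depend on $\varepsilon$. Put
$$A_{ij}=\langle DF_i,h_j^\varepsilon\rangle_{\mathfrak H}.$$
By adaptedness, $A_{ij}=0$ if $t_j>t_i$. So $A$ is block triangular, with one diagonal block for each time. We claim that, for small $\varepsilon$ and $t_i=t_j$,
$$A_{ij}=\delta_{ij}\Xi_i+R_{ij},\qquad\Xi_i>0,\quad\|1/\Xi_i\|_p\le C_p,\quad\|R_{ij}\|_p\le C_p\sqrt\varepsilon.\tag{4.1}$$

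Fix $i$ and define a linear map $\mathcal P$ from fields to random variables.

* If $\nu=1$, let $\mathcal P[q]=V(t_i,x_i)$, with $V$ as in Proposition 6 for $v=0$, $a=\sigma'(u)$ and $\beta=b'(u)$.
* If $\nu=2$, let $\mathcal P[q]=\mathcal G[q](t_i,x_i)$.

Let $\chi(s,y)=\omega_i(s)1_{\{|y-x_i|\le1\}}$. By (2.9), $\mathcal G[\chi](t_i,x_i)\in[\frac12,1]$ for small $\varepsilon$. In both cases $\mathcal P$ preserves nonnegativity, and
$$\|\mathcal P[q]\|_p\le C_p\,\mathcal G[\|q\|_p](t_i,x_i),\qquad\|1/\mathcal P[\chi]\|_p\le C_p.\tag{4.2}$$
This is Proposition 6 when $\nu=1$, and it is immediate when $\nu=2$.

Next, for $t_j=t_i$,
$$\big\|A_{ij}-\mathcal P[\sigma(u)\omega_j\phi_j]\big\|_p\le C_p\sqrt\varepsilon.\tag{4.3}$$
When $\nu=1$, the difference is zero by (2.4) and (2.8). When $\nu=2$, let $V_j=\langle Du,h_j^\varepsilon\rangle$. This field vanishes before time $t_j-\varepsilon$. It is bounded in $L^p$ on $[0,t_j]\times\mathbb R^d$, uniformly in $\varepsilon$, because the source term in (2.4) is. The difference in (4.3) equals $\mathcal KV_j(t_i,x_i)$, so its norm is at most $C(\sqrt{g(\varepsilon)}+m(\varepsilon))$. By Lemma 4 this is $O(\sqrt\varepsilon)$.

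Put $\Xi_i=\mathcal P[\sigma(u)\chi]$. By Lemma 5,
$$|\omega_j\phi_j-\delta_{ij}\chi|\le C\omega_i\,(|\cdot-x_i|\wedge1).$$
So (2.9), (4.2) and (4.3) give the bound on $R_{ij}$.

For each rational $\lambda>0$ we have $2\chi\le\lambda\sigma(u)\chi+\lambda^{-1}\chi/\sigma(u)$. Applying $\mathcal P$ and optimizing in $\lambda$ gives
$$\mathcal P[\chi]^2\le\Xi_i\,\mathcal P[\chi/\sigma(u)].$$
By (S) and (4.2), $\|\mathcal P[\chi/\sigma(u)]\|_p\le C_p$. Hölder's inequality and (4.2) now give $\|1/\Xi_i\|_p\le C_p$. This proves (4.1).

Consider the event on which $\min_i\Xi_i\ge2\varepsilon^{1/4}$ and $\sum_{t_i=t_j}|R_{ij}|\le\varepsilon^{1/4}$. Its complement has probability at most $C_p\varepsilon^{p/4}$. On this event every singular value of every diagonal block of $A$ is at least $\varepsilon^{1/4}$, so $|\det A|\ge\varepsilon^{n/4}$. Cauchy–Schwarz in the exterior power $\bigwedge^n\mathfrak H$, with (2.9), gives
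$$(\det A)^2\le\det\gamma_F\,\prod_j\|h_j^\varepsilon\|^2\le C\varepsilon^{-3n}\det\gamma_F.$$
Therefore
$$P\big(\det\gamma_F<c\,\varepsilon^{7n/2}\big)\le C_p\,\varepsilon^{p/4}$$
for all $p$ and all small $\varepsilon$. So $\det\gamma_F$ has all negative moments, and $F$ has a Schwartz density.

## 5. A covering lemma

Write $Q_R=[-R,R]^n$.

**Lemma 7.** *Let $X\in(\mathbb D^\infty)^n$, $h_1,\dots,h_n\in\mathfrak H$, $G(z)=X^{z\cdot h}$ and $R\ge1$.*

*(i) For every $\eta>0$, $E\sup_{Q_R}|\nabla G|\le C_\eta e^{\eta R^2}$.*

*(ii) Suppose that, with probability at least $1/2$, for all $i$,*
$$G_i\le y_-\ \text{ on }Q_R\cap\{z_i=-R\},\qquad G_i\ge y_+\ \text{ on }Q_R\cap\{z_i=R\}.\tag{5.1}$$
*Then $P(X\in B)\ge e^{-CR^2}|B|$ for every Borel set $B\subset[y_-,y_+]^n$.*

*(iii) Suppose that there are $c_0,R_0>0$ such that $P(\pm G_i(z)\le2R)\le e^{-c_0R^2}$ whenever $R\ge R_0$, $z\in Q_R$ and $z_i=\pm R$. Then the law of $X$ dominates $C^{-1}e^{-C|y|^2}dy$.*

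*The constants depend only on $n,\eta,c_0,R_0$ and on upper bounds for $\|h_j\|$ and for the moments of $\|DX\|$ and $\|D^2X\|$.*

*Proof.* (i) Let $p=n+1$. Sobolev's inequality on unit cubes gives
$$\sup_{Q_R}|\nabla G|^p\le C\int_{Q_R}\big(|\nabla G|^p+|\nabla^2G|^p\big)\,dz.$$
By (2.6), the expectation of the right side is at most $C_qR^n\exp(CR^2/(q-1))$. Take $q$ large.

(ii) By (i) and Markov's inequality, there is an event of probability at least $1/4$ on which (5.1) holds, $\sup_{Q_R}|\nabla G|\le Ce^{R^2}$, and $\max_j|W(h_j)|\le C$. On this event the Poincaré–Miranda theorem gives $G(Q_R)\supset[y_-,y_+]^n$. The area formula then gives
$$|B|\le\int_{Q_R}1_B(G(z))\,|\det\nabla G(z)|\,dz\le Ce^{nR^2}\int_{Q_R}1_B(G(z))\,dz.$$
Integrating the first identity of (2.6) over $z$, we obtain
$$(2R)^nP(X\in B)=E\int_{Q_R}1_B(G(z))\,e^{-W(z\cdot h)-\|z\cdot h\|^2/2}\,dz\ge e^{-CR^2}|B|.$$

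(iii) Take $\eta=c_0/(2n)$ and $\ell=1+4C_\eta e^{\eta R^2}$. With probability at least $3/4$, $G$ is $\ell$-Lipschitz on $Q_R$. On each face $\{z_i=\pm R\}$ choose an $(R/\ell)$-net with at most $C\ell^{n-1}$ points. The probability that $\pm G_i\le2R$ at some net point of some face is at most $C\ell^{n-1}e^{-c_0R^2}$. This is at most $1/4$ once $R$ exceeds a constant $R_1$. Hence (ii) applies with $y_\pm=\pm R$ for all $R\ge R_1$, which proves the claim. ∎

## 6. Positivity

For $a,z\in\mathbb R$, let $w$ solve
$$w(\tau)=a+z\int_0^\tau\nu(\tau-\tau')^{\nu-1}\sigma(w(\tau'))\,d\tau',\qquad0\le\tau\le1,\tag{6.1}$$
and put $\Phi(a,z)=w(1)$. Thus $w'=z\sigma(w)$ if $\nu=1$, while $w''=2z\sigma(w)$ and $w'(0)=0$ if $\nu=2$. The map $\Phi$ is smooth. It describes the effect of a short, strong shift of the noise.

**Lemma 8.** *Fix $t\in(0,T]$ and let $\omega=m(\varepsilon)^{-1}1_{(t-\varepsilon,t]}$. For elementary $h_0$ and $\psi\in C_c^\infty$, put $\phi=f*\psi$ and $u_\varepsilon=u^{h_0+\omega\otimes\psi}$.*

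*(i) If $\tilde u_\varepsilon$ corresponds to another pair $(\tilde h_0,\tilde\psi)$, then*
$$\sup_{s\le t,\,x}\|u_\varepsilon(s,x)-\tilde u_\varepsilon(s,x)\|_p\le C\big(\|f*h_0-f*\tilde h_0\|_\infty+\|\phi-\tilde\phi\|_\infty\big).$$
*The constant is independent of small $\varepsilon$, and is uniform when the four functions on the right are uniformly bounded.*

*(ii) For each $x_0$, $u_\varepsilon(t,x_0)\to\Phi\big(u^{h_0}(t,x_0),\phi(x_0)\big)$ in $L^2$ as $\varepsilon\to0$.*

*Proof.* By (2.7) and (2.8),
$$u_\varepsilon=J+\mathcal I[\sigma(u_\varepsilon)]+\mathcal G\big[b(u_\varepsilon)+(f*h_0)\sigma(u_\varepsilon)\big]+\mathcal G[\omega\phi\,\sigma(u_\varepsilon)].\tag{6.2}$$

(i) Use the norm $\sup_{s\le t,\,x}e^{-\lambda\rho(s)}\|Z(s,x)\|_p$, where $\rho(s)=s+(s-t+\varepsilon)^+/\varepsilon\le T+1$. By Lemma 4(i), $\Gamma(s-r,\mathbb R^d)\,\omega(r)\le C/\varepsilon$ for $t-\varepsilon<r<s\le t$. Hence the norms of $\mathcal I$, $\mathcal G$ and $Z\mapsto\mathcal G[\omega Z]$ tend to $0$ as $\lambda\to\infty$, uniformly in $\varepsilon$. For large $\lambda$, (6.2) first bounds $u_\varepsilon$ uniformly in $\varepsilon$. Subtracting the two equations then gives (i).

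(ii) Put $U_\varepsilon(\tau,x)=u_\varepsilon(t-\varepsilon+\varepsilon\tau,x)$. The fields $u_\varepsilon$ and $u^{h_0}$ agree up to time $t-\varepsilon$ and are uniformly bounded in $L^2$ up to time $t$. So, up to an error $O(\sqrt{g(\varepsilon)}+m(\varepsilon))$ in $L^2$, $U_\varepsilon(\tau,x)$ equals
$$u^{h_0}(t-\varepsilon+\varepsilon\tau,x)+\frac{\varepsilon}{m(\varepsilon)}\int_0^\tau\!\!\int\phi(x-y)\,\sigma(U_\varepsilon(\tau',x-y))\,\Gamma(\varepsilon(\tau-\tau'),dy)\,d\tau'.\tag{6.3}$$
Let $w$ solve (6.1) with $a=u^{h_0}(t,x_0)$ and $z=\phi(x_0)$. Define
$$\Delta_\delta(\tau)=\sup\big\{\|U_\varepsilon(\tau',x)-w(\tau')\|_2:\ \tau'\le\tau,\ \varepsilon\le\delta^4,\ |x-x_0|\le\delta\big\}.$$
This is bounded, and monotone in $\delta$ and in $\tau$. As $\delta\to0$, the following hold uniformly over these $\varepsilon$ and $x$.

* The first term of (6.3) tends to $a$ in $L^2$.
* The region $|y|>\delta$ contributes $O(\varepsilon/\delta^2)=O(\delta^2)$, by Lemma 4(i).
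* On $|y|\le\delta$ we have $\phi(x-y)\to z$.
* The mass $\varepsilon\,m(\varepsilon)^{-1}\Gamma(\varepsilon(\tau-\tau'),\{|y|\le\delta\})$ tends to $\nu(\tau-\tau')^{\nu-1}$.

Subtracting (6.1) from (6.3) therefore gives $\Delta_\delta(\tau)\le o(1)+C\int_0^\tau\Delta_{2\delta}(\tau')\,d\tau'$. Let $\delta\downarrow0$ and apply Gronwall's lemma to get $\Delta_{0+}=0$. ∎

**Proof of positivity in Theorem 1.** Since $F\in I^n$ a.s. and $p_F$ is continuous, $p_F$ vanishes outside $I^n$. Fix $y_-<y_+$ in $I$. By Lemma 7(ii), it suffices to find $h_1,\dots,h_n$ such that $G(z)=F^{z\cdot h}$ satisfies (5.1) for $R=1$ with probability at least $1/2$.

We choose the $h_j$ one time level at a time, in increasing order. Let $t$ be the current level, and suppose that elementary $h_j$ have been chosen for $t_j<t$. Put $h_0(z)=\sum_{t_j<t}z_jh_j$, and put $H_i(z)=F_i^{h_0(z)}$ for $t_i=t$.

*Step 1: a compact range.* Almost surely $H_i(Q_1)\subset I$. This is trivial if $I=\mathbb R$. Otherwise, (S) gives $1/\sigma(F_i)\in\mathbb D^\infty$, so its shift by $h_0(z)$ has a continuous version. The product of that version with $\sigma(H_i(z))$ equals $1$ for all $z$, by continuity. Hence $\sigma(H_i)$ never vanishes, and $H_i(0)=F_i\in I$.

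Consequently there is a compact interval $K$ with $[y_-,y_+]\subset K\subset I$ which, with probability at least $1-1/(4n)$, contains $H_i(Q_1)$ for all $i$ at this level.

*Step 2: the size of the shift.* Choose $\lambda$ with $\lambda\min_K\sigma>|K|$. Let $a\in K$ and $z=\pm\lambda$. The solution of (6.1) stays in $I$: for $\nu=1$ by uniqueness, and for $\nu=2$ because $I=\mathbb R$. So it is monotone. If $w(1)$ were in $K$, then (6.1) would give $|w(1)-a|\ge\lambda\min_K\sigma>|K|$, which is impossible. Thus
$$\min_{a\in K}\Phi(a,\lambda)>y_+,\qquad\max_{a\in K}\Phi(a,-\lambda)<y_-.\tag{6.4}$$

*Step 3: the duration of the shift.* Put $h_j=\lambda h_j^\varepsilon$ for $t_j=t$. For $t_i=t$, the function $G_i$ is unaffected by the directions chosen at later levels, since these are supported after time $t$. By Lemmas 5 and 8(ii),
$$G_i(z)\to\Phi(H_i(z),\lambda z_i)\quad\text{in }L^2\text{ as }\varepsilon\to0,\text{ for each }z\in Q_1.$$
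By Lemma 8(i), $\|G_i(z)-G_i(z')\|_p\le C_p|z-z'|$ uniformly in $\varepsilon$. Kolmogorov's criterion then bounds a Hölder seminorm of $G_i$ in $L^p$, uniformly in $\varepsilon$. So the convergence is uniform on $Q_1$, in probability. By (6.4) we can fix $\varepsilon$ so that, with probability at least $1-1/(2n)$, (5.1) holds for all $i$ at this level.

There are at most $n$ levels, so (5.1) holds for all $i$ with probability at least $1/2$. ∎

## 7. Proof of Theorem 3

We may assume $\sigma_0\le\sigma\le\sigma_1$. The densities exist and are continuous by §4, since (N) is automatic for one point.

For any $h\in\mathfrak H$, $\mathcal I[\sigma(u^h)](t,x)$ is the terminal value of a continuous martingale with quadratic variation at most $\sigma_1^2g(t)$. Also $|\mathcal G[b(u^h)](t,x)|\le Cm(t)\le C\sqrt{g(t)}$. By (2.7) and the exponential martingale inequality, uniformly in $h,t,x$ and $r\ge0$,
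$$P\Big(\big|u^h(t,x)-J(t,x)-\langle\sigma(u^h)\Gamma_{t,x},h\rangle\big|\ge r\sqrt{g(t)}\Big)\le Ce^{-cr^2}.\tag{7.1}$$

**(a)** The upper bound follows from (2.5) and (7.1) with $h=0$.

For the lower bound, let $Z$ be any function with values in $[\sigma_0,\sigma_1]$, and put $c_{ij}=\mathcal G[Z\omega_j\phi_j](t_i,x_i)$. By Lemma 5 and (2.9), we can fix $\varepsilon$, independently of $Z$, so that
$$c_{ii}-\sum_{j\ne i,\ t_j=t_i}|c_{ij}|\ge\sigma_0-C\sqrt\varepsilon\ge\sigma_0/2.$$
Also $c_{ij}=0$ if $t_j>t_i$, and $|c_{ij}|\le C_\varepsilon$ if $t_j<t_i$. Choose $\lambda_i>0$, depending only on $t_i$ and increasing fast enough that
$$\lambda_i\sigma_0/2-C_\varepsilon\sum_{t_j<t_i}\lambda_j\ge3.$$
Put $h_j=\lambda_jh_j^\varepsilon$. For $z\in Q_R$ with $z_i=\pm R$, take $Z=\sigma(u^{z\cdot h})$. Then
$$\pm\langle Z\Gamma_{t_i,x_i},z\cdot h\rangle=\pm\sum_j\lambda_jz_jc_{ij}\ge3R.$$
Since $J$ is bounded, (7.1) gives the hypothesis of Lemma 7(iii), and the lower bound follows.

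**(b)** Put $X=(u(t,x)-J(t,x))/\sqrt{g(t)}$. By (2.3), the moments of all Malliavin derivatives of $X$ are bounded uniformly in $(t,x)$. Take $h_1=3\Gamma_{t,x}/(\sigma_0\sqrt{g(t)})$, which has norm $3/\sigma_0$. Nonnegative measures have nonnegative inner products, so for $z=\pm R$,
$$\pm\langle\sigma(u^{zh_1})\Gamma_{t,x},zh_1\rangle\ge3R\sqrt{g(t)}.$$
By (7.1) and Lemma 7(iii), $p_X(y)\ge C^{-1}e^{-Cy^2}$ uniformly in $(t,x)$.

For the upper bound, [Q, Proposition 4.2] states that $E\|Du(t,x)\|^{-2p}\le C_p\,g(t)^{-p}$, provided that $\inf|\sigma|>0$ and $g(t)\ge ct^\gamma$ for some $\gamma>0$. The last condition holds by Lemma 4(ii). So the constant in (2.5) is uniform in $(t,x)$, and (7.1) gives $p_X(y)\le Ce^{-y^2/C}$. Rescaling proves (b). ∎

## 8. Necessity of (N), and comparison with [HHNS]

For real numbers $c_j$ indexed by the points with $t_j=t$, and for $s>0$,
$$\Big\|\sum_jc_j\Gamma_{s,x_j}\Big\|_{\mathfrak H}^2=\int_0^s\!\!\int|\hat\Gamma(r,\xi)|^2\Big|\sum_jc_je^{\mathrm i\xi\cdot x_j}\Big|^2\mu(d\xi)\,dr.\tag{8.1}$$
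If (N) fails at time $t$, then some nonzero vector $(c_j)$ makes (8.1) vanish for all $s$. When $\sigma\equiv1$ and $b\equiv0$, (8.1) with $s=t$ is the variance of $\sum_jc_jF_j$. So $F$ lies in a fixed hyperplane and has no density. This completes the proof of Theorem 1.

Finally, we check that the hypotheses of [HHNS, Theorem 3.1] imply those of Corollary 2(a).

*Condition (N) holds.* By (H3) and (H4)(ii), the left side of (8.1) is at least $(cs^\eta-Cs^{\eta'})\sum_jc_j^2$ with $\eta'>\eta$. This is positive for small $s$.

*The coefficient $\sigma$ is bounded away from zero.* Let $S$ be the support of the law of $F_1$. By hypothesis, $|\sigma|\ge C_1$ on $S$. Every shift of $F_1$ lies in $S$ a.s. By Lemma 8(ii) with $h_0=0$, we get $\Phi(F_1,z)\in S$ a.s. for each $z\in\mathbb R$. By continuity, $\Phi(a,z)\in S$ for all $a\in S$ and all $z$. Since $\Phi(a,0)=a$ and $\partial_z\Phi(a,0)=\sigma(a)\ne0$, the closed set $S$ is also open. Hence $S=\mathbb R$, and $|\sigma|\ge C_1$ everywhere.

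When $\sigma$ has no zero, the lower bound in §6 does not use the moment condition in (S). So the density in [HHNS, Theorem 4.1] is also positive on all of $\mathbb R^n$.
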